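\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Density and Counting Thresholds for Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the density above which the Brown-Erd\H{o}s-S\'os conjecture is known to hold. Let $r \ge 3$ and $k \ge 4$. If $H$ is a large linear $r$-uniform hypergraph of linear density
\[c \ge \frac{5k-13}{k-1}\cdot\frac{1}{r(r-1)} + o(1),\]
then some $k$ edges of $H$ span at most $(r-2)k+3$ vertices. The previous threshold, due to Gishboliner and Solymosi, has order $1/r$. For triple systems we reduce their threshold valid for all $k$ from $\frac23$ to $\frac{16}{27}$, and their threshold for the $(7,4)$-problem from $\frac49$ to $\frac13$. Moreover, $\frac13$ is exactly the density above which a linear triple system on $n$ vertices must contain $\Omega(n^3)$ distinct $(7,4)$-configurations. In particular, the counting version of the $(7,4)$-conjecture is false.
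\end{abstract}

\maketitle

\section{Introduction}

A hypergraph is \textit{linear} if no pair of vertices lies in two of its edges, and an \textit{$(s,k)$-configuration} is a set of $k$ edges whose union has at most $s$ vertices. The \textit{linear density} of a linear $r$-uniform hypergraph $H$ on $n$ vertices is the proportion of pairs covered by its edges,
\[c = |E(H)|\,\frac{\binom r2}{\binom n2}.\]
The conjecture of Brown, Erd\H{o}s and S\'os \cite{BES1,BES2} states that for fixed $r,k\ge3$ and $c_0>0$, every sufficiently large $H$ with $c\ge c_0$ contains an $((r-2)k+3,k)$-configuration. The case $k=3$ follows from the theorem of Ruzsa and Szemer\'edi \cite{RS}, and all cases $k\ge4$ are open. See \cite{CGLS,JMMS} for approximate versions and \cite{KSW} for recent constructions.

Keevash and Long \cite{KL}, building on work of Shapira and Tyomkyn \cite{ShT}, proved the conjecture when $r$ is large in terms of $c_0$. Santos and Tyomkyn \cite{SaT} proved it for $r=3$ and $c_0>4/5$. Recently, Gishboliner and Solymosi \cite{GS} improved both results by showing that
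\begin{equation}\label{eq:GS}
c \ge \frac{r-1}{r}\cdot\frac{k-2}{(r-2)(k-2)+1}+O_r\Big(\frac1n\Big)
\end{equation}
suffices whenever $n\ge (r-2)(k-2)+1$. This threshold is about $1/r$ for large $r$. For triple systems it equals $4/9$ when $k=4$ and tends to $2/3$ as $k$ grows.

The order $1/r$ is the point at which the neighbourhoods of the $r$ vertices of an edge are forced to overlap. In this paper we go below it by comparing vertices with similar neighbourhoods. Our main result gains a factor of order $r$, for all $k$ at once.

\begin{theorem}\label{thm:main}
For every $r\ge3$ and $\eps>0$ there is a constant $C$ with the following property. Let $k\ge4$ and $n\ge Ck$, and let $H$ be a linear $r$-uniform hypergraph on $n$ vertices with linear density
\[c\ge \frac{5k-13}{k-1}\cdot\frac1{r(r-1)}+\eps .\]
Then $H$ contains an $((r-2)k+3,k)$-configuration.
\end{theorem}

As in \eqref{eq:GS}, the required number of vertices is linear in $k$, although our constant is far larger. Since $\frac{5k-13}{k-1}<5$, the uniformity needed in the theorem of Keevash and Long drops from $O(1/c_0)$ to $O(1/\sqrt{c_0})$, and likewise for the Ramsey-type theorem of \cite{ShT}.

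\begin{corollary}\label{cor:KL}
Let $r\ge3$ and $k\ge4$. Every sufficiently large linear $r$-uniform hypergraph of linear density at least $\frac5{r(r-1)}$ contains an $((r-2)k+3,k)$-configuration. Hence, if $r(r-1)\ge5t$, then every $t$-colouring of the edges of a sufficiently large linear $r$-uniform hypergraph of linear density $1$ contains a monochromatic one.
\end{corollary}

For the two smallest uniformities and large $k$, a separate count does better than Theorem \ref{thm:main}.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ such that the following holds for all $k\ge6$. A linear $r$-uniform hypergraph on $n$ vertices with linear density $c$ contains an $((r-2)k+3,k)$-configuration if
\[r=3 \ \text{ and }\ c\ge\frac{4(4k-15)}{3(9k-31)}+\frac{Ck}n, \qquad\text{or}\qquad r=4\ \text{ and }\ c\ge\frac5{14}+\frac{Ck}n .\]
In particular, the asymptotic threshold for triple systems is less than $\frac{16}{27}$.
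\end{theorem}

Together, Theorems \ref{thm:main} and \ref{thm:small} strictly improve the asymptotic threshold in \eqref{eq:GS} for all $r\ge3$ and $k\ge4$, with the single exception of $(r,k)=(3,5)$, where Theorem \ref{thm:main} gives the same value $1/2$.

Finally, for $k=4$ we can lower the threshold further and count the configurations. By the triangle removal lemma, any fixed positive linear density forces $\Omega(n^3)$ configurations when $k=3$, and $n^3$ is also the order expected in a random-like hypergraph when $k=4$. Define the \textit{counting threshold} $\tau_r$ as the infimum of all $c_0$ for which there is $\delta>0$ such that, for all large $n$, every linear $r$-uniform hypergraph on $n$ vertices with linear density at least $c_0$ contains at least $\delta n^3$ distinct $(4r-5,4)$-configurations. One might expect that $\tau_r=0$. This is false for every $r$, and for triple systems we determine $\tau_r$ exactly.

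\begin{theorem}\label{thm:count}
We have $\tau_3=\frac13$. For every $r\ge3$,
\[\frac1{4r^3}\le\tau_r\le\frac{3r-5}{2r(r-1)(r-2)} .\]
In particular, for every $\eps>0$, every sufficiently large linear triple system of linear density at least $\frac13+\eps$ contains a $(7,4)$-configuration.
\end{theorem}

We neither prove nor disprove the Brown-Erd\H{o}s-S\'os conjecture: our constructions only make the configurations rare. They do show that an argument which produces $\Omega(n^3)$ configurations cannot solve the $(7,4)$-problem at any density below $1/3$.

\subsection*{Notation}
Throughout, $H$ is a linear $r$-uniform hypergraph with $n$ vertices and $m\ge1$ edges, and $d(x)$ is the number of edges containing $x$. Two distinct vertices are \textit{adjacent}, or \textit{neighbours}, if they lie in a common edge. A \textit{cherry} is an unordered pair of distinct edges with a common vertex, its \textit{centre}. A \textit{triangle} is a set of three edges meeting pairwise in three distinct vertices. A \textit{chord} of a cherry $\{e,e'\}$ is a pair of adjacent vertices $a\in e\setminus e'$ and $b\in e'\setminus e$; chords correspond bijectively to the triangles containing the cherry. We write $P$ and $T$ for the numbers of cherries and triangles, and put
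\begin{equation}\label{eq:Q}
Q:=\sum_x d(x)^2=2P+rm, \qquad\text{so that}\qquad \frac{r^2m^2}{n}\le Q\le n^3 .
\end{equation}

\section{The Closure Lemmas}

The \textit{deficiency} of a set $F$ of edges is $\Delta(F):=|V(F)|-(r-2)|F|$, where $V(F)$ is the union of $F$. A single edge has deficiency $2$ and a cherry has deficiency $3$. In this section $k\ge4$, and \textit{we assume that $H$ has no $((r-2)k+3,k)$-configuration}. In other words, no set of exactly $k$ edges has deficiency at most $3$.

For distinct vertices $z,z'$, let $B(z,z')$ be the bipartite graph whose two sides are the edges containing $z$ but not $z'$ and the edges containing $z'$ but not $z$, with members of opposite sides joined when they intersect. By linearity its maximum degree is at most $r-1$, and every set $F$ of its vertices satisfies
\begin{equation}\label{eq:B}
\Delta(F)\le 2+|F|-e\big(B(z,z')[F]\big).
\end{equation}
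Our first lemma is a two-vertex relative of the Component Lemma of \cite{GS}.

\begin{lemma}\label{lem:codegree}
Any two distinct vertices $z,z'$ have at most $\frac{k-2}{k-1}(d(z)+d(z'))+rk$ common neighbours.
\end{lemma}

\begin{proof}
Let $B=B(z,z')$. The number of common neighbours is at most $e(B)+r-2$. By \eqref{eq:B}, no $k$ vertices of $B$ span $k-1$ or more edges. Hence every component of $B$ has fewer than $k$ vertices, and the tree components have at most $\frac{k-2}{k-1}(d(z)+d(z'))$ edges in total. The components containing a cycle have fewer than $k$ vertices altogether. Otherwise some of them, together with a connected part of one more, would give $k$ vertices spanning at least $k-1$ edges. So these components have at most $(r-1)k/2$ edges.
\end{proof}

A set $F$ of edges is \textit{closed} if it contains every edge with at least two vertices in $V(F)$. The \textit{closure} of $F$ is the smallest closed set containing it. It is obtained by adding such edges one at a time, and no step increases the deficiency. Consequently, the closure of a cherry has fewer than $k$ edges. We call the cherry \textit{ordinary} if its closure has deficiency $3$, and \textit{exceptional} otherwise.

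Cherries are the vertices of the bow-tie graph of Shapira and Tyomkyn \cite{ShT}. The next lemma uses their idea of joining dense pieces along a common edge; see also \cite{KL,SaT}.

\begin{lemma}\label{lem:exceptional}
There are at most $km$ exceptional cherries.
\end{lemma}

\begin{proof}
Fix an edge $e$, and let $F$ be a largest set of edges with $e\in F$, $|F|<k$ and $\Delta(F)\le2$. Then $F$ is closed, since otherwise we could enlarge it or reach a forbidden configuration. It suffices to show that $f\in F$ whenever $\{e,f\}$ is exceptional.

Suppose that $f\notin F$. Let $e_1=e,e_2=f,e_3,\dots$ be the edges of the closure of $\{e,f\}$ in the order in which they are added, and put $K_h=\{e_1,\dots,e_h\}$. As $F$ is closed, $V(K_2)\cap V(F)=e$. Let $i\ge3$ be the least index such that $\Delta(K_i)\le2$ or $V(K_i)\cap V(F)\ne e$. For $3\le h\le i$, the edge $e_h$ has two vertices in $V(K_{h-1})$. At most one of them lies in $e$, so one lies outside $V(F)$, and $e_h\notin F$. Thus for $h\le i$ we have $F\cap K_h=\{e\}$ and
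\[\Delta(F\cup K_h)=\Delta(F)+\Delta(K_h)-|V(F)\cap V(K_h)|+r-2\le3 .\]
For $h=i$ the same formula gives $\Delta(F\cup K_i)\le2$. The sizes $|F\cup K_h|$ increase in steps of one and never equal $k$, so $|F\cup K_i|<k$. This contradicts the choice of $F$.
\end{proof}

For an edge $e$ and a vertex $w\notin e$, let $d(e,w)$ be the number of neighbours of $w$ in $e$. If $d(e,w)\ge2$, we call $(e,w)$ a \textit{fan}, and the $d(e,w)$ edges joining $w$ to $e$ are its \textit{spokes}. Let $D$ be the sum of $d(e,w)-1$ over all fans. Part (b) of the following lemma is needed only for Theorem \ref{thm:small}.

\begin{lemma}\label{lem:classes}
\textup{(a)} We have $T\le\frac{k-3}{k-1}P+O_r(km)$.

\noindent\textup{(b)} Let $k\ge6$ and $r\in\{3,4\}$. Put $\mu=4-\frac{11}{k-1}$ if $r=3$, and $\mu=5$ if $r=4$. Then
\[D\le\Big(2-\frac1\mu\Big)P+O(km).\]
\end{lemma}

\begin{proof}
Partition the cherries into \textit{classes} by the equivalence relation generated by lying in a common triangle. (These are the components of the bow-tie graph.) Each triangle belongs to one class. So does each fan $(e,w)$, because $e$ and any two spokes form a triangle. All cherries of a class have the same closure. Since a cherry has at most $(r-1)^2$ chords and $D\le3T$ within each class, Lemma \ref{lem:exceptional} shows that the exceptional classes contribute $O_r(km)$ to $T$ and to $D$.

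Fix an ordinary class with $p$ cherries and $t$ triangles. Let $K$ be the set of edges occurring in it, and let $j=|K|\le k-1$. The set $K$ lies in the closure of an ordinary cherry, in which each edge has at most two vertices in the union of the edges added before it. Any two edges have deficiency at least $3$, so it follows that
\begin{equation}\label{eq:free}
\Delta(F)\ge3\quad\text{for all } F\subseteq K \text{ with } |F|\ge2 .
\end{equation}

By the definition of a class, we can order $K$ as $e_1,\dots,e_j$ so that $\{e_1,e_2\}$ is a cherry of the class and each later edge forms a triangle of the class with two earlier edges. By \eqref{eq:free}, each $e_i$ with $i\ge3$ has exactly two vertices $u_i,v_i$ in earlier edges, and $\Delta(K)=3$. Let $B_i$ be the subgraph of $B(u_i,v_i)$ induced by the earlier edges $f$ for which $\{f,e_i\}$ is in the class. It is nonempty, and it is a forest by \eqref{eq:B} and \eqref{eq:free}. Its vertices and its edges correspond, respectively, to the cherries and the triangles of the class whose last edge is $e_i$. If $\kappa$ is the total number of components of $B_3,\dots,B_j$, then
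\begin{equation}\label{eq:euler}
p=1+t+\kappa \qquad\text{and}\qquad \kappa\ge j-2 .
\end{equation}
As $p\le\binom j2$, we get $t\le p-(j-1)\le(1-\frac2j)p\le\frac{k-3}{k-1}p$. Summing over the classes proves (a).

For (b), let $s=\sum\binom{d-1}2$. Here and below, unmarked sums run over the fans of the class, and $d$ is the number of spokes. Since $\sum\binom d2=3t$, the class contributes $3t-s$ to $D$.

In a tree with at least one edge, the sum of $\deg f-1$ over all vertices $f$ is one less than the number of edges. Therefore
\[t-\kappa\le\sum_{i=3}^j\ \sum_{f\in V(B_i)}\max\{\deg_{B_i}f-1,\,0\}.\]
Suppose that $f$ has degree $a\ge2$ in $B_i$, say with $u_i\in f$. Then $(f,v_i)$ is a fan of the class, and $e_i$ is a spoke of it that comes after at least $a$ other spokes. Charge the term $a-1$ to this spoke of this fan. A fan with $d$ spokes receives at most $1+\dots+(d-2)=\binom{d-1}2$, so $t-\kappa\le s$. With \eqref{eq:euler}, this gives
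\[3t-s\le 2t+\kappa=2p-(\kappa+2)\qquad\text{and}\qquad p\le2\kappa+s+1 .\]
It therefore suffices to prove that $p\le\mu(\kappa+2)$.

Let $d_K(w)$ be the degree of $w$ in $K$, and let $n_2$ be the number of vertices with $d_K(w)\ge2$. For such a vertex, the edges of $K$ through $w$ have deficiency $d_K(w)+1$. Adding to them the edge $e$ of a fan $(e,w)$ of the class lowers the deficiency by at least $d(e,w)-2$. By \eqref{eq:free}, these decreases total at most $d_K(w)-2$. Also $\sum_{w\in V(K)}(d_K(w)-1)=2j-3$, because $\Delta(K)=3$. Hence
\begin{equation}\label{eq:fans}
\sum(d-2)\le2j-3-n_2 .
\end{equation}

If $r=4$, then $\binom{d-1}2\le\frac32(d-2)$. So $s\le\frac32(2j-3)\le3\kappa+\frac32$, and $p\le5(\kappa+2)$ as required.

Now let $r=3$, so that $s=\sum(d-2)$ and $\mu\ge\frac95$. If $j\le4$, then $p\le\binom j2\le\frac32(\kappa+2)$. If $j\ge5$, we claim that $s\le2j-8$. This is clear when $s=0$. Otherwise some edge of $K$ contains three of the $n_2$ vertices of degree at least $2$, and every edge of $K$ contains at least two of them. Linearity gives $\binom{n_2}2\ge j+2\ge7$, so $n_2\ge5$ and the claim follows from \eqref{eq:fans}. For $j=5$ we conclude that $p\le\min\{10,2\kappa+3\}\le\frac95(\kappa+2)$, as $\kappa\ge3$ is an integer. For $j\ge6$ we conclude that
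\[p\le2(\kappa+2)+2j-11\le\Big(4-\frac{11}j\Big)(\kappa+2)\le\mu(\kappa+2). \qedhere\]
\end{proof}

\section{The Triangle Lemma}

We next show that every linear hypergraph of density well above $1/r^2$ has either many triangles or pairs of vertices with large common neighbourhoods. No configuration is forbidden in this section.

Given a partition of $V(H)$, let $U(z)$ be the part containing $z$, and let $\bar d(z)$ be the average of $d$ over $U(z)$. Let $W(z,y)$ be the proportion of vertices of $U(z)$ adjacent to $y$, and let $W(z;x,y)$ be the proportion adjacent to both $x$ and $y$. If $W_z$ denotes row $z$ of the matrix $W$, then $\|W_z\|^2$ is the expected number of common neighbours of two independent uniform vertices of $U(z)$. Put
\[X:=\sum_z d(z)\|W_z\|^2,\qquad \bar Q:=\sum_z\bar d(z)^2=\sum_z d(z)\bar d(z),\]
and note that $r^2m^2/n\le\bar Q\le Q$. Let $\mathcal T$ be the set of ordered triples of distinct vertices lying in a common edge. Part (b) below is needed only for Theorem \ref{thm:count}.

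\begin{lemma}[Triangle Lemma]\label{lem:triangle}
For every $0<\eta<1$ there is $M_0=M_0(\eta)$ such that every linear $r$-uniform hypergraph has a vertex partition into at most $M_0$ parts satisfying
\begin{enumerate}
\item[(a)] $6T+X\ge r(r-1)\,c\,Q-O_r(\eta n^3+n^2)$;
\item[(b)] $\sum_{(z,x,y)\in\mathcal T}|W(z;x,y)-W(z,x)W(z,y)|=O_r(\eta n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the standard spectral form of the regularity lemma (see \cite{FK,Sz,Tao}), whose short proof we include. Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Let $A$ be the $0/1$ matrix of the adjacency relation, with eigenvalues $|\lambda_1|\ge|\lambda_2|\ge\cdots$, where $\lambda_i=0$ for $i>n$. Then $\sum\lambda_i^2\le n^2$, so $|\lambda_i|\le n/\sqrt i$. Set $J_0=1$ and $J_{a+1}=\lceil\eta^{-4}(5/\eta)^{4J_a}\rceil$. For some $a\le\eta^{-2}$ we have $\sum_{J_a<i\le J_{a+1}}\lambda_i^2\le\eta^2n^2$. Split the spectral decomposition of $A$ as $A_1+A_2+A_3$, according to the ranges $i\le J_a$, $J_a<i\le J_{a+1}$ and $i>J_{a+1}$.

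The rows of $A_1$ lie in a ball of radius $\sqrt n$ and dimension at most $J_a$. By the usual volume bound, we can partition the vertices into $M\le(5/\eta)^{J_a}$ parts so that rows of $A_1$ in the same part are within distance $\eta\sqrt n$. Let $\Pi$ be the orthogonal projection that averages over the parts. Then $W=\Pi A$, and $Y:=A-W$ is the sum of $S:=(I-\Pi)(A_1+A_2)$ and $R:=(I-\Pi)A_3$, where
\[\|S\|_F\le2\eta n,\qquad \|R\|\le\frac{\eta^2n}{M^2},\qquad \|Y\|\le3\eta n .\]
Each of $A,W,Y,R$ has Frobenius norm at most $n$.

We now prove (a). Counting triples of pairwise adjacent vertices gives $\tr A^3=6T+O_r(n^2)$. Since $A^2-WW^{\top}=YA+WY^{\top}$, we have $|\tr A^3-\tr(AWW^{\top})|\le6\eta n^3$. Every adjacent pair lies in exactly one edge, so
\[\tr(AWW^{\top})+X=\sum_{e\in E(H)}\Big\|\sum_{x\in e}W_x\Big\|^2 .\]
The entries of $W_x$ sum to $(r-1)\bar d(x)$. By two applications of Cauchy-Schwarz, the right-hand side is at least
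\[\frac{(r-1)^2}{n}\sum_{e\in E(H)}\Big(\sum_{x\in e}\bar d(x)\Big)^2\ge\frac{(r-1)^2\bar Q^2}{mn}\ge\frac{r^2(r-1)^2m}{n^2}\,\bar Q=r(r-1)\,c\,\Big(1-\frac1n\Big)\bar Q .\]
Finally, $Q-\bar Q=\|d-\bar d\|^2=\|Y\mathbf 1\|^2/(r-1)^2=O(\eta n^3)$. This proves (a).

For (b), observe that
\[W(z;x,y)-W(z,x)W(z,y)=\frac1{|U(z)|}\sum_{z'\in U(z)}Y(z',x)Y(z',y).\]
At most $r\eta n^2$ triples of $\mathcal T$ have $|U(z)|<\eta n/M$, and each contributes at most $1$. For the others, expand
\[Y(z',x)Y(z',y)=S(z',x)Y(z',y)+R(z',x)S(z',y)+R(z',x)R(z',y).\]
Any two coordinates of a triple in $\mathcal T$ leave at most $r$ choices for the third. So for every matrix $Z$,
\[\sum_{(z,x,y)\in\mathcal T}\frac1{|U(z)|}\sum_{z'\in U(z)}Z(z',x)^2\le r\|Z\|_F^2,\]
and the same holds with $Z(z',y)$ in place of $Z(z',x)$. By Cauchy-Schwarz, the first two terms of the expansion contribute at most $r\|S\|_F(\|Y\|_F+\|R\|_F)\le4r\eta n^2$. Let $R_U$ consist of the rows of $R$ indexed by a part $U$. The entries of $R_U^{\top}R_U$ have absolute values summing to at most $n\|R_U^{\top}R_U\|_F\le n\|R\|\|R\|_F$. Hence the third term contributes at most
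\[\sum_{U:\ |U|\ge\eta n/M}\frac{rn}{|U|}\,\|R\|\,\|R\|_F\le\frac{rM^2}{\eta}\cdot\frac{\eta^2n}{M^2}\cdot n=r\eta n^2 . \qedhere\]
\end{proof}

\section{The Lifting Lemmas}

This section supplies the constructions for Theorem \ref{thm:count}. By a \textit{system of order $N$} we mean a linear $r$-partite $r$-uniform hypergraph whose parts all have size $N$. If it has $\rho N^2$ edges, then its linear density is at least $\frac{r-1}r\rho$. The first lemma allows us to describe a system by a probability distribution. Statements of this kind are usually deduced from the R\"odl nibble, but here there is a direct proof.

\begin{lemma}\label{lem:round}
Let $\rho,\eps>0$, and let $V_1,\dots,V_r$ be disjoint sets of size $N$. Let $\nu$ be a probability distribution on $V_1\times\dots\times V_r$ under which every pair of vertices is covered with probability at most $1/(\rho N^2)$. Then for arbitrarily large $t$ there is a system with parts $V_i\times[t]$ and at least $(1-\eps)\rho(Nt)^2$ edges, each of which projects into the support of $\nu$.
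\end{lemma}

\begin{proof}
Take a large prime $q$, and let $\mathcal M$ be the multiset with $\lfloor q\rho N^2\nu(f)\rfloor$ copies of each tuple $f$. Then $|\mathcal M|\ge(1-\eps)q\rho N^2$, and each pair of vertices lies in at most $q$ members of $\mathcal M$. So we can assign to each member $f$ a strictly upper triangular $r\times r$ matrix $\ell(f)$ over $\F_q$ such that, for $i<j$, distinct members with the same $i$th and $j$th vertices receive different $(i,j)$ entries.

Consider the space of skew-symmetric $r\times r$ matrices over $\F_q$. For $i<j$, those whose $i$th and $j$th rows vanish form a subspace of codimension $2r-3$. A vector space over $\F_q$ is not a union of fewer than $q$ proper subspaces, so we may greedily choose a common complement $\mathcal L$ of these $\binom r2$ subspaces. Thus $|\mathcal L|=q^{2r-3}$, and a matrix in $\mathcal L$ is determined by any two of its rows.

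Let $t=q^{r-1}$, and in the $i$th part identify $[t]$ with the vectors of $\F_q^r$ whose $i$th entry is zero. For each $f\in\mathcal M$ and $L\in\mathcal L$, take the edge whose $i$th vertex consists of $f_i$ and the $i$th row of $L+\ell(f)$. The $i$th and $j$th vertices of this edge determine the sum of the $(i,j)$ and $(j,i)$ entries, which is $\ell(f)_{ij}$. They therefore determine the member $f$, and then $L$. So the hypergraph is linear, and it has $|\mathcal M|q^{2r-3}=|\mathcal M|t^2/q$ edges.
\end{proof}

Call a cherry \textit{rich} if it has at least two chords, and \textit{clean} if its chords are pairwise disjoint. In the next lemma each vertex carries a table indexed by the vertices of a smaller system. Adjacency depends on one entry from each of two tables. The entries that keep an edge together are different from those that govern the chords of its cherries, so we can prescribe them separately.

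\begin{lemma}[Lifting Lemma]\label{lem:lift}
Let $H_0$ be a system of order $N_0$ with $\rho_0N_0^2>0$ edges, in which at most $\delta N_0^3$ cherries are not clean. For every $\eps>0$ there are systems of arbitrarily large order $N$ with at least $(1-\eps)\frac{\rho_0}{r-1}N^2$ edges and at most $(\delta+r/N_0)N^3$ rich cherries.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z/(r-1)\Z$. A clean cherry of $H_0$ with centre $v$ has at most $r-1$ chords. For each of its chords $ab$, fix $\ell_v(a,b),\ell_v(b,a)\in\Gamma$ so that the sums $\ell_v(a,b)+\ell_v(b,a)$ are distinct for distinct chords of the cherry. This notation is unambiguous, since $v,a,b$ determine the cherry.

Replace each vertex $v$ of $H_0$ by all triples $(v,x,u)$, where $x\colon V(H_0)\to\Gamma$ is arbitrary and $u$ is a $\Gamma$-valued function on ordered pairs of distinct vertices of $H_0$ with $u(b,a)=-u(a,b)$. We define a random $r$-tuple $((v,x_v,u_v))_{v\in e}$, making all choices uniformly and independently. Choose an edge $e$ of $H_0$, a function $u_v$ for each $v\in e$, and an element $s_{e'}\in\Gamma$ for each edge $e'$ of $H_0$. Then fill in the tables $x_a$, for $a\in e$, as follows.
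\begin{enumerate}
\item[(i)] For each pair of distinct $a,a'\in e$, choose $x_a(a')=-x_{a'}(a)$ at random.
\item[(ii)] For each clean cherry $\{e,e'\}$, with centre $v$ say, and each of its chords $ab$ with $a\in e$, set
\[x_a(b)=s_{e'}+u_v(a,b)+\ell_v(a,b).\]
\item[(iii)] Choose all remaining entries at random.
\end{enumerate}
No entry is set twice. Indeed, in (ii) we have $b\notin e$, and $a$ and $v$ are the only neighbours of $b$ in $e$, so $a$ and $b$ determine $v$ and $e'$.

Fix $e$ and distinct $a,a'\in e$, and condition on $u_a$ and $u_{a'}$. Every entry of $x_a$ or $x_{a'}$ set in (ii) involves a uniform variable that occurs in no other entry of these two tables. For the entry $x_a(b)$, this variable is $u_v(a,b)$ if $v\ne a'$. If $v=a'$ it is $s_{e'}$, because the cherry has only one chord at $a$ and none at its centre. The same applies to $x_{a'}$. It follows that the two vertices over $a$ and $a'$ are uniformly distributed subject to the single condition
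\begin{equation}\label{eq:adjacent}
x_a(a')+x_{a'}(a)=0 .
\end{equation}
As $H_0$ is linear, Lemma \ref{lem:round} applies with $\rho=\rho_0/(r-1)$. It gives a system $H$ of arbitrarily large order $N$ with the required number of edges. Any two adjacent vertices of $H$ lie over adjacent vertices $a,a'$ of $H_0$, and their tables satisfy \eqref{eq:adjacent}.

Let $\{f,f'\}$ be a cherry of $H$ lying over a clean cherry $\{e,e'\}$ with centre $v$, and mark the variables that produced $f'$ with primes. Since $f$ and $f'$ share their vertex over $v$, we have $u_v=u'_v$. So for every chord $ab$ with $a\in e$ and $b\in e'$,
\[x_a(b)+x'_b(a)=s_{e'}+s'_{e}+\ell_v(a,b)+\ell_v(b,a).\]
The right-hand side vanishes for at most one chord $ab$. Hence $\{f,f'\}$ is not rich.

Every other cherry of $H$ lies over a cherry of $H_0$ that is not clean, or over a single edge of $H_0$. By linearity, there are at most $(N/N_0)^3$ cherries over a given cherry and at most $r(N/N_0)^3$ over a given edge. As $H_0$ has at most $N_0^2$ edges, the lemma follows.
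\end{proof}

When $r=3$, every cherry of a system is clean, since a vertex has at most two neighbours in any edge. For larger $r$ we need a preliminary construction.

\begin{lemma}\label{lem:clean}
Let $p\ge r$ be a prime and let $\eps,\delta>0$. There are systems of arbitrarily large order $N$ with at least $(1-\eps)N^2/p^2$ edges, in which at most $\delta N^3$ cherries are not clean.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of disjoint sets $\Omega_1,\dots,\Omega_r$ of size $h\ge r^2/\delta$, and let $\mathcal Y$ be the set of polynomials of degree at most $1$ over $\F_p$. Let $V_i$ consist of all triples $(\alpha,x,y)$ with $\alpha\in\Omega_i$, $x\colon\Omega\setminus\Omega_i\to\F_p$ and $y\in\mathcal Y$. We call $\alpha$ the \textit{label} of the triple. Choose $\alpha_i\in\Omega_i$ for each $i$, and $y_\beta\in\mathcal Y$ for each $\beta\in\Omega$, uniformly and independently. Form the tuple whose $i$th vertex is $(\alpha_i,x_i,y_{\alpha_i})$, where
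\[x_i(\beta)=\begin{cases}y_\beta(i)&\text{if }\beta\in\{\alpha_1,\dots,\alpha_r\},\\ y_\beta(i)+i^2&\text{otherwise.}\end{cases}\]
For $i\ne j$, the values $y_\beta(i)$ and $y_\beta(j)$ are independent and uniform. So the $i$th and $j$th vertices are uniformly distributed over the pairs $(\alpha,x,y)\in V_i$, $(\alpha',x',y')\in V_j$ with
\begin{equation}\label{eq:adjacent2}
x(\alpha')=y'(i)\qquad\text{and}\qquad x'(\alpha)=y(j).
\end{equation}
Apply Lemma \ref{lem:round} with $\rho=1/p^2$, and let $N$ be the order of the resulting system.

Consider an edge $e$, arising from choices $(\alpha_i)$ and $(y_\beta)$, and a vertex $w$ over $(\beta,x,y)\in V_j$ with $\beta\ne\alpha_j$. If $w$ is adjacent to the $i$th vertex of $e$, then $y_\beta(i)+i^2=y(i)$ by \eqref{eq:adjacent2}. This holds for at most two values of $i$. On the other hand, a cherry that is not clean can be written as $\{e,e'\}$ so that some $w\in e'\setminus e$ has three neighbours in $e$. Such a vertex $w$ must therefore share its label with a vertex of $e$. There are at most $N^2$ choices for $e$, then at most $rN/h$ for $w$, and then at most $r$ for $e'$. The product is at most $\delta N^3$.
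\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $H$ has no $((r-2)k+3,k)$-configuration. Apply Lemma \ref{lem:triangle} with a small $\eta=\eta(r,\eps)$. Two independent uniform vertices of $U(z)$ coincide with probability $1/|U(z)|$, so Lemma \ref{lem:codegree} gives
\[\|W_z\|^2\le\frac{2(k-2)}{k-1}\,\bar d(z)+rk+\frac n{|U(z)|}.\]
Multiplying by $d(z)\le n$ and summing over $z$, we obtain
\[X\le\frac{2(k-2)}{k-1}\,Q+O_r\big((k+M_0)n^2\big).\]
By Lemma \ref{lem:classes}(a) and \eqref{eq:Q},
\[6T\le\frac{3(k-3)}{k-1}\,Q+O_r(kn^2).\]
Adding these bounds and comparing with Lemma \ref{lem:triangle}(a) yields
\[\Big(r(r-1)c-\frac{5k-13}{k-1}\Big)Q\le O_r\big(\eta n^3+(k+M_0)n^2\big).\]
Since $c\ge\eps$, \eqref{eq:Q} shows that the left-hand side is $\Omega_r(\eps^3n^3)$. This is a contradiction if $\eta$ is small enough and $n\ge Ck$ with $C=C(r,\eps)$ large enough.
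\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KL}]
Apply Theorem \ref{thm:main} with $\eps=\frac{8}{(k-1)r(r-1)}$. For the second statement, note that the largest colour class has linear density at least $1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Suppose that $H$ has no $((r-2)k+3,k)$-configuration. We use a Goodman-type count, in the spirit of \cite{SaT}. For a fixed edge $e$, every other edge meeting $e$ contributes $r-1$ to $\sum_{w\notin e}d(e,w)$. Hence
\[D\ge\sum_{e\in E(H)}\sum_{w\notin e}\big(d(e,w)-1\big)\ge2(r-1)P-mn .\]
By Lemma \ref{lem:classes}(b), it follows that $(2r-4+1/\mu)P\le mn+O(km)$. By \eqref{eq:Q}, we have $P\ge\frac{r^2m^2}{2n}-\frac{rm}2$. Dividing by $m$ and rewriting in terms of $c$, we get
\[c\le\frac{2(r-1)}{r(2r-4+1/\mu)}+O\Big(\frac kn\Big).\]
The main term equals $\frac{4(4k-15)}{3(9k-31)}$ when $r=3$ and $\mu=\frac{4k-15}{k-1}$. It equals $\frac5{14}$ when $r=4$ and $\mu=5$.
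\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $b$ be the number of rich cherries of $H$. A cherry and the two edges through two of its chords form a $(4r-5,4)$-configuration. Conversely, every $(4r-5,4)$-configuration arises in this way. Indeed, its degrees satisfy $\sum_v(\deg v-1)\ge5$, which by linearity rules out a vertex of degree $4$. If three of its edges share a vertex, then the fourth edge meets all three and forms a suitable cherry with any of them. Otherwise at least five of the six pairs of edges meet, all in different vertices, so two triangles share a cherry. Thus the number of $(4r-5,4)$-configurations lies between $b/6$ and $r^4b$.

\smallskip\noindent\textit{Upper bound.}
Suppose that $c\ge\frac{3r-5}{2r(r-1)(r-2)}+\eps$, and apply Lemma \ref{lem:triangle} with a small $\eta=\eta(r,\eps)$. Counting chords gives $3T\le P+r^2b$, so
\begin{equation}\label{eq:T4}
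6T\le Q+2r^2b .
\end{equation}

We next bound $X$. As $W_z$ and $\bar d(z)$ depend only on $U(z)$,
\[X=\sum_{z,y}\bar d(z)A(z,y)W(z,y)=\frac1{r-2}\sum_{(z,x,y)\in\mathcal T}\bar d(z)W(z,y),\]
where $A$ is again the adjacency matrix. For $(z,x,y)\in\mathcal T$ we have $W(z,x)>0$, and we put $\pi(z,x,y)=W(z;x,y)/W(z,x)\in[0,1]$. At most $\sqrt\eta\,n^2$ ordered adjacent pairs $(z,x)$ have $W(z,x)<\sqrt\eta$, as one sees by counting separately for each $x$ and each part. Applying Lemma \ref{lem:triangle}(b) to the remaining triples, we find that
\begin{equation}\label{eq:pi}
(r-2)X\le\sum_{(z,x,y)\in\mathcal T}\bar d(z)\,\pi(z,x,y)+O_r(\sqrt\eta\,n^3).
\end{equation}

Fix a part $U$ and a vertex $x$ whose set $Z$ of neighbours in $U$ is nonempty. For $z\in Z$, let $f_z$ be the edge through $x$ and $z$. For $z,z'\in Z$, let $a(z,z')$ be the number of neighbours of $z'$ in $f_z\setminus\{x,z\}$. If $f_z\ne f_{z'}$, then $a(z,z')+a(z',z)$ counts distinct chords of the cherry $\{f_z,f_{z'}\}$, so it is at most $1$ unless this cherry is rich. Let $b(U,x)\le|Z|^2$ be the number of ordered pairs $(z,z')$ giving a rich cherry. At most $r|Z|$ ordered pairs have $f_z=f_{z'}$. Therefore
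\[\sum_{z\in Z}\ \sum_{y\in f_z\setminus\{x,z\}}\pi(z,x,y)=\frac1{|Z|}\sum_{z,z'\in Z}a(z,z')\le\frac{|Z|}2+r^2+r\sqrt{b(U,x)} .\]
For fixed $U$, the sizes $|Z|$ sum over $x$ to $(r-1)\sum_{z\in U}\bar d(z)$. Moreover $\sum_{U,x}b(U,x)\le2r^2b$, and there are at most $M_0n$ pairs $(U,x)$. Substituting into \eqref{eq:pi} and using Cauchy-Schwarz, we obtain
\[X\le\frac{r-1}{2(r-2)}\,Q+O_r\Big(\sqrt\eta\,n^3+M_0n^2+\sqrt{M_0n^3b}\Big).\]
Together with \eqref{eq:T4} and Lemma \ref{lem:triangle}(a), this gives
\[\Big(r(r-1)c-\frac{3r-5}{2(r-2)}\Big)Q\le O_r\Big(\sqrt\eta\,n^3+M_0n^2+\sqrt{M_0n^3b}+b\Big).\]
The left-hand side is $\Omega_r(\eps^3n^3)$. For $\eta$ small and $n$ large, it follows that $b=\Omega_{r,\eps}(n^3)$. This proves the upper bound on $\tau_r$, which equals $\frac13$ when $r=3$.

\smallskip\noindent\textit{Lower bounds.}
For $r=3$, apply Lemma \ref{lem:lift} to the system formed by the solutions of $x+y+z=0$ in three copies of $\Z/N_0\Z$. Here $\rho_0=1$ and all cherries are clean. We obtain systems of arbitrarily large order $N$ with linear density at least $\frac23\cdot\frac{1-\eps}2=\frac{1-\eps}3$ and at most $3N^3/N_0$ rich cherries. Since $N_0$ and $\eps$ are arbitrary, $\tau_3\ge\frac13$.

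For general $r$, take a prime $p$ with $r\le p\le2r$, and apply Lemma \ref{lem:lift} to a system of large order $N_0$ given by Lemma \ref{lem:clean}. We obtain systems of arbitrarily large order $N$ with linear density at least
\[\frac{r-1}r\cdot\frac{(1-\eps)^2}{(r-1)p^2}\ge\frac{(1-\eps)^2}{4r^3}\]
and at most $(\delta+r/N_0)N^3$ rich cherries. As $\eps$, $\delta$ and $1/N_0$ can be taken arbitrarily small, $\tau_r\ge\frac1{4r^3}$.
\end{proof}

\end{document}
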